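\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\th{\theta}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\q{\quad}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A continuation criterion for two-parameter equations]{A continuation criterion and Norris's regularity theorem for two-parameter stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Norris's theorem on hyperbolic stochastic differential equations driven by the Brownian sheet. The solution is constructed by a direct Picard iteration. The explosion criterion, and the fact that the components given by one-parameter equations are two-parameter semimartingales, then follow from a single continuation criterion and Gronwall's lemma.
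\end{abstract}

\maketitle

\section{Introduction}

Malliavin \cite{M} found his integration-by-parts formula by solving a stochastic differential equation along each state of the Ornstein--Uhlenbeck process on Wiener space, and then differentiating in the time $t$ of that process. The object to be differentiated is a random field satisfying, for each $t$, an equation such as
$$
d_sp_{st}=c(p_{st})\,d_sx_{st},
$$
where the driving field $x$ is as rough in $t$ as it is in $s$. Before It\^o calculus can be used in $t$, one has to know that $p$ is a semimartingale in that parameter too.

Stochastic integration in the plane goes back to Wong and Zakai \cite{WZ} and to Cairoli and Walsh \cite{CW}, and was applied to hyperbolic equations by Hajek \cite{H}, among others. Norris \cite{N95} developed it to cover equations which are nonlinear in the partial differentials. In \cite[Theorem 4.2]{N09} he proved three facts about a general system of such equations: it has a unique maximal regular solution; this solution persists as long as two associated matrix processes and their inverses stay bounded; and components such as $p$ are two-parameter semimartingales. Malliavin's formula is deduced from this theorem in \cite[Section 5]{N09}.

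Norris's proof is the only one we know. It passes to an auxiliary system of ten equations, to which an existence theorem of \cite{N95} applies. The second and third facts are then obtained from a succession of H\"older estimates, for one process after another, and a version of Kolmogorov's criterion for random domains. We shall prove all three facts, under the same hypotheses, without these ingredients. We take as unknowns, along with $x$, the integrands of $d_sx$ and $d_tx$, which we call \emph{kernels}. Once the kernels are truncated, the original system can be solved by contraction. We then show that a solution extends past the boundary of any bounded region on which its kernels have bounded moments. This reduces each of the two remaining facts to Gronwall's lemma. Beyond the construction of the two-parameter integrals, only one-parameter tools are used.

Several ideas are retained from \cite{N95,N09}: the representation of the partial differentials by variation of constants, the coupled Gronwall inequality for the drifts, and the enlarged system for the pair $(x,p)$. Iterating on a function together with its first derivatives is the classical approach to the Goursat problem, and Driver \cite{D} solved flow equations on path space by working with the kernels of a semimartingale. The second-order differentials used below are those of Schwartz, see \cite{E}, and Lemma \ref{CTS}(a) is of a kind familiar from the theory of stochastic flows \cite{K}.

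Section \ref{REV} recalls the calculus, in a notation which displays the kernels. In Section \ref{CC} we introduce the equations, solve them, and prove the continuation criterion. Norris's theorem is stated and derived in Section \ref{DER}.

\section{Review of two-parameter stochastic calculus}\label{REV}

Our framework is that of \cite{N95}, which is summarized in \cite[Section 3]{N09}. Each statement has a mirror image, with $s$ and $t$ exchanged, and we use both.

Let $w^1,\dots,w^m$ be independent Brownian sheets indexed by the whole plane, and put $w^0_{st}=st$. Let $\cF_{st}$ be the completed $\s$-algebra generated by their values on $(-\infty,s]\times(-\infty,t]$. Processes are indexed by $(\R^+)^2$, and we often drop the index $st$. The word \emph{previsible} refers to the $\s$-algebra generated by the sets $A\times(s,s']\times(t,t']$ with $A\in\cF_{st}$.

Put $H=\R\oplus L^2((-1,\infty),\R^m)$. An \emph{$s$-kernel} is a previsible process $\xi=(\b,\s)$ in $H$ such that $\s_{st}$ vanishes on $(t,\infty)$. It defines the differential
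$$
\xi_{st}\cdot d_sW=\b_{st}\,ds+\sum_{i=1}^m\int_{-1}^t\s^i_{st}(\tau)\,d_sd_\tau w^i_{s\tau}.
$$
For fixed $t$, the second term is the differential of a continuous local martingale in the filtration $(\cF_{s\infty})_{s\ge0}$, with quadratic variation $|\s_{st}|^2ds$. An \emph{$s$-semimartingale} is a previsible process $x$ with $d_sx=\xi\cdot d_sW$ for some $s$-kernel $\xi$. We write $t$-kernels as $\eta=(\g,\rho)$, and their differentials as $\eta\cdot d_tW$. The kernel of a process in a Hilbert space $V$ takes values in $V\otimes H$. Write $\|\cdot\|_\a$ for the norm in $L^\a(\mathbb P)$, where always $2\le\a<\infty$. The Burkholder--Davis--Gundy inequalities, which hold in Hilbert spaces \cite{DZ}, and Minkowski's inequality give
\begin{equation}\label{BDG}
\Big\|\int_{s'}^s\xi_{rt}\cdot d_rW\Big\|_\a^2\le C(\a,T)\int_{s'}^s\|\xi_{rt}\|_\a^2\,dr,\q s'\le s\le T.
\end{equation}

For $x$ in $\R^d$, set $D_sx=(d_sx,d_sx\otimes d_sx)$. This takes values in $E=\R^d\oplus(\R^d\otimes\R^d)$ and has kernel
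$$
\hat\xi=(\xi,[\s]),\q\text{where}\q[\s]=\sum_{i=1}^m\int\s^i(\tau)\otimes\s^i(\tau)\,d\tau
$$
is regarded as a kernel with no martingale part.

A (two-parameter) \emph{semimartingale} is a process which is both an $s$-semimartingale and a $t$-semimartingale, and whose rectangular increments are given by integrals of the first and second kind against $w$. We need only those of the form
\begin{equation}\label{Z}
d_sd_tz=f\,d_sd_tw+g\,(\kappa\cdot d_sW)(\lambda\cdot d_tW),\qquad f\,d_sd_tw=\sum_{i=0}^mf^i\,d_sd_tw^i,
\end{equation}
with semimartingale values on the axes. Here $f$ and $g$ are previsible, $\kappa$ is an $s$-kernel and $\lambda$ is a $t$-kernel. The $t$-kernel of $z$ is
\begin{equation}\label{KER}
\eta_{st}=\eta_{0t}+J_sf_{\cdot t}+\int_0^sg_{rt}\,(\kappa_{rt}\cdot d_rW)\,\lambda_{rt},
\end{equation}
where
$$
J_sf=\Big(\int_0^sf^0_r\,dr,\ (f^1,\dots,f^m)1_{(0,s]}\Big)\in H.
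$$
This is just the definition of the last term in \eqref{Z} as an iterated integral. The mirror image of \eqref{KER}, for the $s$-kernel $\xi$, holds because the order of integration is immaterial \cite{CW,N95}. A $t$-kernel matters only for almost all $t$, and statements about it are to be read in this sense. We use the versions given by \eqref{KER}, which are continuous in $s$.

By a \emph{domain} we mean an adapted initial open set, that is, a non-empty random union $\cD$ of rectangles $[0,s)\times[0,t)$ such that $\{(s,t)\in\cD\}\in\cF_{st}$ for all $s,t$. Its boundary in $(\R^+)^2$ is denoted by $\zeta(\cD)$. All the integrals above are local: multiplying the integrand by $1_\cD$ does not change the integral in $\cD$. A \emph{semimartingale in $\cD$} is a process which agrees with a semimartingale on each of a sequence of domains increasing to $\cD$. The definitions in \cite{N95} include local integrability conditions, for which local boundedness suffices. The kernels of our solutions will be locally bounded, apart from a factor given by the boundary kernels, see \eqref{RHO}.

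Call a process $f$ on $[0,T]^2$ \emph{$t$-H\"older} if, for every $\a$, there is a constant $C$ such that, for all $s,t,t'$,
$$
\|f_{st}\|_\a\le C,\q\|f_{st}-f_{st'}\|_\a\le C|t-t'|^{1/2}.
$$
This property is preserved by Lipschitz maps and by continuous bilinear maps. In particular, it passes from $\xi$ to $\hat\xi$. The following is immediate from \eqref{BDG} and \eqref{KER}.
\begin{itemize}
\item[($*$)] Suppose in \eqref{Z} that $z_{00}=0$, that the boundary kernels are bounded, and that $f$ and $|g||\kappa||\lambda|$ are bounded in every $L^\a$, uniformly on $[0,T]^2$. Then $z$ and $\xi$ are $t$-H\"older, and $z$ and $\eta$ are $s$-H\"older.
\end{itemize}
Finally, we recall Kolmogorov's criterion \cite[Theorem I.2.1]{RY}. If a process $(Y_t)_{t\le T}$ in a Banach space satisfies $\|Y_t-Y_{t'}\|_\a\le C|t-t'|^{1/2}$ for some $\a>2$, then it has a continuous version, and $\|\sup_t|Y_t-Y_0|\|_\a$ is bounded in terms of $C,\a,T$.

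\section{A continuation criterion for two-parameter stochastic differential equations}\label{CC}

The system of \cite{N09}, for unknowns $x$ in $\R^d$ and $p,q$ in $\R^n$, can be written as
\begin{align}
d_sd_tx&=a(x,p,q)\,d_sd_tw+b(x)(D_sx,D_tx),\label{EX}\\
d_sp&=c(x,p,q)\,D_sx,\label{EP}\\
d_tq&=e(x,p,q)\,D_tx.\label{EQ}
\end{align}
Here $c$ and $e$ are linear maps on $E$, and $b$ is a bilinear map on $E\times E$, whose four blocks are the $b_{jk}$ of \cite{N09}. The term quadratic in $d_sd_tw$ which appears there is our $a^0\,ds\,dt$.

We assume throughout that $a,b,c,e$ are bounded and Lipschitz. We assume also that the boundary values $x_{s0},x_{0t},p_{0t},q_{s0}$ are \emph{regular} semimartingales, meaning that their quadratic variations, and the total variations of their drifts, grow at a bounded rate. So their kernels can be chosen bounded. After a translation we may suppose that $(x_{00},p_{00},q_{00})=0$. The coefficients then depend on an $\cF_{00}$-measurable parameter, which affects none of their bounds. A \emph{local solution} consists of a domain $\cD$, and of a semimartingale $x$, an $s$-semimartingale $p$ and a $t$-semimartingale $q$ in $\cD$, which are continuous and satisfy the equations there. The kernels of $x$ are denoted by $\xi=(\b,\s)$ and $\eta=(\g,\rho)$.

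Define $L$ and $Q$ by
\begin{equation}\label{LQ}
d_sL\,y+d_sQ\,Y=b(x)\big(\hat\xi\cdot d_sW,(y,Y)\big),\q(y,Y)\in E.
\end{equation}
For a local solution, \eqref{KER} becomes
\begin{equation}\label{ETA}
\eta_{st}=\eta_{0t}+J_sa+\int_0^s\big(d_rL\,\eta+d_rQ\,[\rho]\big).
\end{equation}
The \emph{companion processes} $u$ and $u^*$ are defined for each $t$ by\footnote{These are the equations of \cite{N09}, once the subscripts $12$ and $21$, which are interchanged in the first display of the equations for $u$ and $v$ there, are corrected.}
\begin{equation}\label{EU}
d_su=d_sL\,u,\qquad d_su^*=u^{-1}(d_sQ-d_sL\,d_sQ)(u\otimes u).
\end{equation}
Their mirror images $v$ and $v^*$ are defined using the processes $L'$ and $Q'$ given by $d_tL'y+d_tQ'Y=b(x)((y,Y),\hat\eta\cdot d_tW)$. The initial conditions are $u_{00}=v_{00}=I$, $u_{0t}=v_{0t}$, $v_{s0}=u_{s0}$ and $u^*_{0t}=v^*_{s0}=0$. A local solution is \emph{regular} if the companion processes have continuous versions in its domain. As in the uniqueness proof of \cite{N09}, these versions of $u$ and $v$ are understood to be invertible. We then set
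$$
m_{st}=\sup_{s'\le s,\,t'\le t}|(u,u^{-1},v,v^{-1})_{s't'}|,\qquad
\ell_{st}=m_{st}\vee\sup_{s'\le s,\,t'\le t}|(u^*,v^*)_{s't'}|.
$$
A regular local solution is \emph{maximal} if it has no regular extension to a larger domain.

We need three lemmas. The first two concern one-parameter equations.

\begin{lemma}\label{CTS}
Work on $[0,T]^2$.

{\rm(a)} Let $F$ be Lipschitz. Let $\th$ be a previsible process, $\kappa$ an $s$-kernel and $(y_{0t})$ an adapted process, all $t$-H\"older. Then the solutions of $d_sy=F(y,\th)\,\kappa\cdot d_sW$ have a version which is continuous in $(s,t)$.

{\rm(b)} Let $x$ be a previsible process and $\xi$ an $s$-kernel, not necessarily that of $x$, both $t$-H\"older. Then the processes $u,u^{-1},u^*$ defined by \eqref{LQ} and \eqref{EU}, with the initial values above, have continuous versions.
\end{lemma}

\begin{proof}
(a) Let $k_s=1+\sup_t|\kappa_{st}|$, the supremum being over rational $t$. By Kolmogorov's criterion, $k_s$ is bounded in every $L^\a$, and $|\kappa_{st}|\le k_s$ almost surely for each $(s,t)$. Define stopping times
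$$
S(\nu)=T\wedge\inf\Big\{s:\int_0^sk_r^2\,dr\ge\nu\Big\}.
$$
Fix $N$ and put $S=S(N)$. Suppose that $z$ has a kernel bounded by $Ck|z|+\varepsilon$, and set $\phi(\nu)=\E\sup_{s\le S(\nu)}|z_s|^\a$. The Burkholder--Davis--Gundy inequalities and a change of time give, for $\nu\le N$,
$$
\phi(\nu)\le C\Big(\E|z_0|^\a+\sup_s\E(\varepsilon_s^\a1_{s\le S})+\int_0^\nu\phi\Big).
$$
After the usual stopping to make $\phi$ finite, Gronwall's lemma yields
$$
\big\|\sup_{s\le S}|z_s|\big\|_\a\le C\big(\|z_0\|_\a+\sup_s\|\varepsilon_s1_{s\le S}\|_\a\big).
$$
Take first $z=y_{\cdot t}$ and $\varepsilon=Ck(1+|\th|)$, to see that $y$ is bounded in every $L^\a$ up to time $S$. Then take $z=y_{\cdot t}-y_{\cdot t'}$ and
$$
\varepsilon_s=Ck_s|\th_{st}-\th_{st'}|+C(1+|y_{st'}|+|\th_{st'}|)|\kappa_{st}-\kappa_{st'}|.
$$
By Cauchy--Schwarz, $\|\sup_{s\le S}|y_{st}-y_{st'}|\|_\a\le C|t-t'|^{1/2}$. So Kolmogorov's criterion applies to the path-valued process $t\mapsto y_{\cdot\wedge S,t}$. Almost surely, $S=T$ for all large $N$.

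(b) By It\^o's formula, $(u,u^{-1},u\otimes u,uu^*)$ satisfies a linear system, consisting of $d_su=d_sL\,u$ and
\begin{align}
d_s(u^{-1})&=u^{-1}(d_sL\,d_sL-d_sL),\qquad d_s(uu^*)=d_sL\,uu^*+d_sQ\,(u\otimes u),\notag\\
d_s(u\otimes u)&=(d_sL\otimes I+I\otimes d_sL+d_sL\otimes d_sL)(u\otimes u).\label{UU}
\end{align}
The kernels of its coefficients are polynomials in $b(x)$ and $\xi$, so they are $t$-H\"older. So are the initial values, because $v_{0t}$ and its inverse solve linear equations with bounded kernels. Now apply (a).
\end{proof}

The next lemma is the kernel form of the representation of $d_tx$ used in \cite{N09}. We fix $t$ and omit it from the notation.

\begin{lemma}\label{VOC}
Let $L$ and $Q$ be any continuous semimartingales in $s$, and let $u,u^*$ solve \eqref{EU}, with $u_0$ invertible and $u_0^*=0$. If $\eta=(\g,\rho)$ satisfies \eqref{ETA} up to some stopping time then, up to that time,
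\begin{align}
\rho^i_s(r)&=u_s\big\{u_0^{-1}\rho^i_0(r)+u_r^{-1}a^i_r1_{(0,s]}(r)\big\},\label{RHO}\\
[\rho_s]&=(u_s\otimes u_s)\Lambda_s,\qquad\Lambda_s=[u_0^{-1}\rho_0]+\sum_{i=1}^m\int_0^s(u_r^{-1}a^i_r)^{\otimes2}dr,\label{LAM}\\
\g_s&=u_s\Big\{u_0^{-1}\g_0+\int_0^su_r^{-1}a^0_r\,dr+\int_0^sdu^*_r\,\Lambda_r\Big\}.\label{GAM}
\end{align}
Hence there are constants $R_k$, depending only on $k$ and on the bounds for $a$ and $\eta_0$, with the following property. If $s\le k$ and $|u|,|u^{-1}|\le k$ on $[0,s]$, then $|\rho_s|,|\Lambda_s|<R_k$. If also $|u^*|\le k$ on $[0,s]$, then $|\eta_s|<R_k$.
\end{lemma}

\begin{proof}
For $\psi\in L^2$, the process $y_s=\int\rho^i_s(r)\psi(r)\,dr$ satisfies $dy=dL\,y+a^i_s\psi(s)\,ds$. So $d(u^{-1}y)=u^{-1}a^i_s\psi(s)\,ds$, which proves \eqref{RHO}. Since $\rho_0$ vanishes on $(0,\infty)$, we get \eqref{LAM}. Next, $d\g=dL\,\g+a^0ds+dQ\,[\rho]$, so It\^o's formula gives
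$$
d(u^{-1}\g)=u^{-1}\big\{a^0ds+(dQ-dL\,dQ)[\rho]\big\}=u^{-1}a^0ds+du^*\Lambda.
$$
This is \eqref{GAM}. The bounds follow, because $\int_0^sdu^*\Lambda=u_s^*\Lambda_s-\int_0^su^*d\Lambda$.
\end{proof}

We choose $R_k$ to serve also in the mirror image of the lemma, and to exceed the bounds on the boundary kernels.

Given $R<\infty$, let $\pi$ be the radial projection of $\R^d\otimes H$ onto the ball of radius $R$. The \emph{truncated system} is obtained from (\ref{EX}--\ref{EQ}) by replacing $D_sx$ and $D_tx$ by $\widehat{\pi\xi}\cdot d_sW$ and $\widehat{\pi\eta}\cdot d_tW$.

\begin{lemma}\label{PIC}
The truncated system has a continuous solution on $[0,T]^2$, for which the conclusions of $(*)$ hold with $z=x$. Any local solution of the truncated system, with domain in $[0,T)^2$, is a restriction of this one.
\end{lemma}

\begin{proof}
Consider previsible processes $\th=(x,p,q,\xi,\eta)$, where $\xi$ is an $s$-kernel and $\eta$ is a $t$-kernel, not assumed related to $x$. Substitute $\th$ in the right-hand sides of the truncated system and integrate from the given boundary values, to obtain $x^+,p^+,q^+$. Let $\xi^+,\eta^+$ be the kernels of $x^+$ given by \eqref{KER}, and put $\Phi\th=(x^+,p^+,q^+,\xi^+,\eta^+)$. All the integrands are bounded Lipschitz functions of $\th$. So, with $\Delta(s,t)=\|\th_{st}-\th'_{st}\|_2^2$, we have by \eqref{BDG}
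$$
\|(\Phi\th-\Phi\th')_{st}\|_2^2\le C\Big(\int_0^s\Delta(r,t)\,dr+\int_0^t\Delta(s,\tau)\,d\tau+\int_0^s\!\!\int_0^t\Delta\Big).
$$
Hence, for large $\mu$, the map $\Phi$ contracts the complete norm $\sup_{s,t\le T}e^{-\mu(s+t)}\|\th_{st}\|_2$ by a factor $\frac12$. Its fixed point $\th$ solves the truncated system, and $(*)$ applies to $x$. By \eqref{BDG}, $q$ is $t$-H\"older and $p$ is $s$-H\"older. So Lemma \ref{CTS}(a) and its mirror image provide continuous versions of $x$, $p$ and $q$.

Given a local solution with domain $\cG$, let $\th'$ consist of this solution and its kernels on $\cG$, and be equal to $\th$ elsewhere. By locality, $\th'-\th=1_\cG(\Phi\th'-\Phi\th)$ almost everywhere, and the right-hand side is bounded in $L^2$. The contraction estimate holds equally with an essential supremum, so $\th'=\th$ almost everywhere. By continuity, the two solutions agree on $\cG$.
\end{proof}

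In particular, two local solutions of (\ref{EX}--\ref{EQ}) agree on any domain where the kernels of both are bounded by a constant. We can now construct the maximal solution and give the criterion.

\begin{proposition}\label{CON}
The system {\rm(\ref{EX}--\ref{EQ})} has a regular local solution, with domain $\cD$ say, of which every regular local solution is a restriction. There are domains $\cD_k\subseteq[0,k)^2$, increasing to $\cD$, on which $|\xi|,|\eta|\le R_k$. Moreover, if $\cG\subseteq\cD\cap[0,T)^2$ is a domain such that
\begin{equation}\label{MOM}
\esssup_{s,t}\big\|(\xi_{st},\eta_{st})1_\cG(s,t)\big\|_\a<\infty\q\text{for all }\a,
\end{equation}
then, almost surely, the closure of $\cG$ is contained in $\cD$.
\end{proposition}

\begin{proof}
For each large integer $k$, let $\th^k$ be the solution in Lemma \ref{PIC} with $T=k$ and $R=R_k$. Form its companion processes using the truncated kernels $\pi\xi$ and $\pi\eta$. By Lemma \ref{CTS}(b), they are continuous on $[0,k]^2$, together with $u^{-1}$ and $v^{-1}$. Hence so is the corresponding process $\ell^k$. Put
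$$
\cD_k=\{(s,t)\in[0,k)^2:\ell^k_{st}<k\}.
$$
Fix $t$, and let $S$ be the first time at which $|\eta_{St}|=R_k$. Up to time $S$ we have $\pi\eta=\eta$, so \eqref{ETA} holds, with $L$ and $Q$ formed from $\pi\xi$. Lemma \ref{VOC} then shows that $(S,t)\notin\cD_k$. Thus $\pi\eta=\eta$ on $\cD_k$, and likewise $\pi\xi=\xi$. So $\th^k$ is a regular local solution of (\ref{EX}--\ref{EQ}) on $\cD_k$.

Conversely, take any regular local solution, and consider the part of its domain where $s,t,\ell_{st}<k$. There $|\xi|,|\eta|<R_k$ by Lemma \ref{VOC}, so the solution agrees with $\th^k$ by Lemma \ref{PIC}. The companion processes then agree too, so this part of the domain lies in $\cD_k$. Applied to $\th^j$ on $\cD_j$, for $j<k$, this shows that the $\th^k$ fit together to give a regular local solution on $\cD=\bigcup_k\cD_k$. Applied in general, it shows that this solution extends every other. It shows also that $\{(s,t)\in\cD:s,t,\ell_{st}\le k-1\}$ lies in $\cD_k$ and that $\ell=\ell^k$ there. Since $\ell^k$ is continuous on $[0,k]^2$, the closure of this set still lies in $\cD_k$.

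For the last claim, it therefore suffices to show that $\ell$ is almost surely bounded on $\cG$. Stop $x$ outside $\cG$: define $\bar x$ on $[0,T]^2$ to have the same boundary values as $x$, and
$$
d_sd_t\bar x=1_\cG\big\{a(x,p,q)\,d_sd_tw+b(x)(D_sx,D_tx)\big\}.
$$
We may set the integrands to zero on the null set of $(s,t)$ excluded in \eqref{MOM}, and then $(*)$ applies to $\bar x$. By Lemma \ref{CTS}(b), the companion processes of $\bar x$, and the inverses $\bar u^{-1},\bar v^{-1}$, are continuous on the whole of $[0,T]^2$, hence bounded. But $\bar x=x$ on $\cG$, so on $\cG$ they coincide with those of $x$.
\end{proof}

\section{Derivation of the regularity result}\label{DER}

The following is \cite[Theorem 4.2]{N09}.

\begin{theorem}\label{MAIN}
Let $a,b,c,e$ be bounded and Lipschitz, and let the boundary values be regular semimartingales. Then {\rm(\ref{EX}--\ref{EQ})} has a unique maximal regular local solution. If $\cD$ is its domain then, almost surely,
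$$
m_{st}=\sup_{s'\le s,\,t'\le t}|(u,u^{-1},v,v^{-1})_{s't'}|\to\infty
$$
as $(s,t)$ tends, within $\cD$, to any point of $\zeta(\cD)$. If in addition $c$ does not depend on $q$ and has Lipschitz first and second derivatives, then $p$ is a semimartingale in $\cD$.
\end{theorem}

\begin{proof}
Existence and uniqueness are contained in Proposition \ref{CON}. We obtain each of the other two assertions by checking \eqref{MOM}.

\smallskip
\emph{Explosion.} Fix an integer $M>m_{00}$ and put $\cG=\{(s,t)\in\cD:s,t,m_{st}<M\}$. It is enough to show that the closure of $\cG$ lies in $\cD$. By Lemma \ref{VOC}, the processes $\s$, $\rho$ and $\Lambda$ are bounded on $\cG$. So, by \eqref{LQ} and \eqref{EU}, the differential $d_su^*\Lambda$ has a kernel bounded on $\cG$ by $C(1+|\b|)$. The function
$$
g(s,t)=\|(\b_{st},\g_{st})1_{\cG\cap\cD_k}(s,t)\|_\a^2
$$
is bounded, because the kernels are bounded on $\cD_k$. Use \eqref{BDG} in \eqref{GAM} and in its mirror image, taking the indicator inside the integrals by locality. This gives
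$$
g(s,t)\le C\Big(1+\int_0^sg(r,t)\,dr+\int_0^tg(s,\tau)\,d\tau\Big),
$$
with $C$ independent of $k$. So $G=\esssup e^{-4C(s+t)}g(s,t)$ satisfies $G\le C+G/2$, whence $G\le2C$. Letting $k\to\infty$, we obtain \eqref{MOM}, and Proposition \ref{CON} applies.

\smallskip
\emph{Semimartingale property.} We first find the equation which $p$ should satisfy. Suppose that $\tilde x=(x,p)$ is a semimartingale whose first component satisfies \eqref{EX}, and fix $s$. The mirror images of \eqref{LAM} and \eqref{UU} give
$$
d_t[\s]=\sum_{i=1}^ma^i\otimes a^i\,dt+(d_tL'\otimes I+I\otimes d_tL'+d_tL'\otimes d_tL')[\s].
$$
Together with the mirror image of \eqref{ETA}, this is an equation for $\hat\xi=(\xi,[\s])$ of the form
$$
\hat\xi_{st}=\hat\xi_{s0}+J_tA+\int_0^tB(\hat\xi,D_\tau x),
$$
where $A$ is a polynomial in $a$, and $B:E\times E\to E$ is bilinear, with coefficients polynomial in $b(x)$. Write $c$ for $c(\tilde x)$, so that $d_tc=c'\,d_t\tilde x+\frac12c''\,d_t\tilde x\otimes d_t\tilde x$. When paired with a fixed element of $H$, the term $J_tA$ has finite variation in $t$. So It\^o's product rule gives
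\begin{equation}\label{CXI}
(c\hat\xi)_{st}=(c\hat\xi)_{s0}+J_t(cA)+\int_0^th(\tilde x)(\hat\xi,D_\tau\tilde x),
\end{equation}
where the bilinear map $h(\tilde x)$ is defined by
$$
h(\tilde x)(Y,D_t\tilde x)=(d_tc)\,Y+(c+d_tc)\,B(Y,D_tx),\q Y\in E.
$$
The coefficients $cA$ and $h$ are polynomials in $a,b,c,c',c''$, so they are bounded and Lipschitz, and $h$ depends only on $\tilde x$.

Now replace \eqref{EP} by
\begin{equation}\label{EPP}
d_sd_tp=cA\,d_sd_tw+h(\tilde x)(D_sx,D_t\tilde x).
\end{equation}
Keep the boundary value $p_{0t}$, and take for $p_{s0}$ the solution of \eqref{EP} on the $s$-axis, which is a regular semimartingale. Then \eqref{EX}, \eqref{EPP} and \eqref{EQ} form a system for $(\tilde x,q)$ to which Proposition \ref{CON} applies. Let $\tilde\cD=\bigcup_j\tilde\cD_j$ be the domain of its solution. By \eqref{KER}, the $s$-kernel of the component $p$ of this solution is the right-hand side of \eqref{CXI}. It is therefore equal to $c\hat\xi$, which means that \eqref{EP} holds. We thus have a local solution of (\ref{EX}--\ref{EQ}) on $\tilde\cD$ in which $p$ is a semimartingale. By Lemma \ref{PIC}, it agrees with the maximal solution on each $\tilde\cD_j\cap\cD_k$. It remains to show that $\cD_k\subseteq\tilde\cD$.

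Put $\cG=\tilde\cD\cap\cD_k$. The $s$-kernel $(\xi,c\hat\xi)$ of $\tilde x$ is bounded on $\cG$. Hence the $t$-kernel $(\tilde\g,\tilde\rho)$ of $\tilde x$ satisfies an equation of the form \eqref{ETA}, in which $L$ and $Q$ have bounded kernels on $\cG$. Writing $\chi$ for the indicator of $\tilde\cD_j\cap\cD_k$, we deduce from \eqref{BDG} that
\begin{align*}
\|(\chi\tilde\rho)_{st}\|_\a^2&\le C+C\int_0^s\|(\chi\tilde\rho)_{rt}\|_\a^2\,dr,\\
\|(\chi\tilde\g)_{st}\|_\a^2&\le C+C\int_0^s\big(\|(\chi\tilde\g)_{rt}\|_\a^2+\|(\chi\tilde\rho)_{rt}\|_{2\a}^4\big)\,dr,
\end{align*}
with $C$ independent of $j$. All these norms are bounded, since the kernels are bounded on $\tilde\cD_j$. Apply Gronwall's lemma to each inequality in turn, and let $j\to\infty$, to obtain \eqref{MOM} for the enlarged system. By Proposition \ref{CON}, the closure of $\cG$ lies in $\tilde\cD$. So $\cG$ is a non-empty, open and relatively closed subset of the connected set $\cD_k$. Hence $\cG=\cD_k$.
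\end{proof}

\end{document}
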